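\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\title{Detecting nonlinear dynamics behind an unknown linear filter
with ApEn and surrogate data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LaViolette, Tolle, McJunkin and Stoner found empirically that ApEn,
compared with its value on Fourier surrogates, separates nonlinear
signals from linear Gaussian noise, and that the separation survives
some linear filters. We determine, up to a constant factor, the order
of filtering that any test can survive. From their statistic we build
a test that has level $\alpha$ for every stationary Gaussian process
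at every length $N$. For every non-Gaussian ergodic broadband source,
in Gaussian noise of any fixed strength, it rejects with probability
tending to one simultaneously for all ARMA filters of order up to
$cN$. The constant $c>0$ depends only on the source and the noise
level, and the filters need not be stable or invertible. No test can
do the same at order $N+1$, and the original test already fails at
order two.
\end{abstract}

\section{Introduction}

A nonlinear source is usually observed through a medium or an
instrument that acts as an unknown linear filter. Filtering tends to
make a signal look Gaussian \cite{rosenblatt,mallows}, and so it works
against tests for nonlinearity. We ask how complicated the filter can
be before the source becomes undetectable in $N$ observations. The
answer is that its order can be proportional to $N$, and no larger.

The two subsections below review earlier work and define the
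statistic. Section 2 gives the test, its guarantees and the matching
impossibility result. Section 3 discusses their limitations. Three
appendices treat ApEn on long blocks, a Gaussian probability estimate,
and sources with summable cumulants.

\subsection{Surrogate data and filtered signals}

The \emph{linearity hypothesis} states that $y_1,\dots,y_N$ are
consecutive values of a stationary Gaussian process. We allow any mean
and any spectrum, including spectral lines. The FT method of Theiler
et al.\ \cite{theiler} tests this hypothesis by comparing the data
with surrogates that have the same Fourier amplitudes and independent
uniform phases. It is exact for circular Gaussian series \cite{chan}.
For other Gaussian series, end effects and long coherence times can
spoil its level \cite{mammen,coherence}.

LaViolette et al.\ \cite{source} paired FT with the statistic ApEn of
Pincus \cite{pincus}. Their test, ApEn+FT, detected the H\'enon map
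after moving-average and first-order autoregressive smoothing. It fell
below their significance criterion for the Kaplan--Yorke map with
dissipation parameter $0.99$, although that series is a first-order
filter of a chaotic orbit. All of this evidence was numerical.

Rigorous tests of the linearity hypothesis have been based on the
bispectrum \cite{hinich}, on the marginal distribution
\cite{epps,lobato}, and on random projections \cite{nieto}. The last
of these is consistent against every fixed non-Gaussian process that
satisfies certain regularity conditions. Such results hold the filter
fixed as $N$ grows, so the length they require depends on the filter.
The effect of fixed filters on reconstructed attractors is studied in
\cite{badii,broomhead}. Prewhitening does not solve the problem: it
leaves any all-pass factor in place, and it can itself obscure chaos
\cite{bleach}. We know of no earlier test whose power has been proved
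uniform over all filters of a given order.

Our test searches for a second filter that makes the data regular
again. This is the idea of minimum entropy deconvolution
\cite{wiggins,donoho}, which Scargle applied to chaotic sources
\cite{scargle}. The difficulty is that a search over a number of
coefficients proportional to $N$ might manufacture regularity from
noise. For projections of independent Gaussian vectors this danger has
been quantified by Bickel, Kur and Nadler \cite{bkn}; see \cite{hss}
for recent work. Here the vectors are overlapping windows of one
series, whose covariance may be arbitrarily ill-conditioned.
Controlling the search in this setting is the main step of the paper.

\subsection{ApEn as a block statistic}

We write $\|\cdot\|$ for the Euclidean norm, and
$\hat u(\omega)=\sum_t u_te^{-i\omega t}$. Let $Q(x,r)$ be the closed
cube with center $x$ and side $2r$. For a probability law $\mu$ on
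$\R^m$ put
\[
\Phi_r(\mu)=\int\ln\mu(Q(x,r))\,\mu(dx).
\]
Given a nonzero block $u\in\R^K$, rescale it to mean square one, and
let $\mu^m_u$ be the empirical law of its $K-m+1$ windows of length
$m$. Then ApEn with window $j$ and tolerance $r$ is
$\Phi_r(\mu^j_u)-\Phi_r(\mu^{j+1}_u)$, where the first term is zero
for $j=0$.

Let $u^*$ be an FT surrogate of $u$, and let $\E^*$ average over its
phases. The amount by which the ApEn of $u$ falls below the surrogate
mean, summed over $j=0,\dots,m-1$, telescopes to
\[
\Delta(u)=\Phi_r(\mu^m_u)-\E^*\Phi_r(\mu^m_{u^*}).
\]
On a block we use ApEn+FT with the rejection region
\begin{equation}\label{region}
R=R(K,m,r,\delta)=\Bigl\{u\ne0:\ \Delta(u)>\delta,\quad
\sup_\omega|\hat u(\omega)|\le K^{3/8}\|u\|\Bigr\}.
\end{equation}
The second condition, which we call the \emph{guard}, excludes blocks
with a strong spectral line. The region is scale invariant. We call it
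\emph{admissible} if $\Prob(G\in R)\le1/4$ for every centered Gaussian
vector $G\in\R^K$ with Toeplitz covariance. Admissibility depends only
on $(K,m,r,\delta)$.

For a vector $u$ of any length $M$ define the norm
\[
|u|_*=\max\Bigl\{\frac1M\sum_t u_t^4,\ \
\frac1{M^2}\int_{-\pi}^{\pi}|\hat u|^4\,\frac{d\omega}{2\pi}\Bigr\}^{1/4}.
\]
It satisfies $M^{-1/2}\|u\|\le|u|_*\le M^{-1/4}\|u\|$. We call $u$
\emph{spread} if $|u|_*\le1$. Such a vector cannot concentrate much
energy in time or in frequency.

A \emph{source} is a centered stationary ergodic process $X$ with
finite positive variance. It is \emph{broadband} if
$\Prob\{|(X_1,\dots,X_N)|_*\le B\}\to1$ for some constant $B$. Every
source with \emph{summable cumulants}, meaning that
\[
\sum_{t_2,\dots,t_p}|\mathrm{cum}(X_0,X_{t_2},\dots,X_{t_p})|<\infty
\quad\text{for all }p\ge2,
\]
is broadband (Appendix C). The following facts are proved in
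Appendix A.

\begin{proposition}\label{blocks}
(a) For any $m\ge1$ and $r,\delta>0$, the region $R(K,m,r,\delta)$ is
admissible for all large $K$.

(b) For any non-Gaussian broadband source there are $m$ and rational
$r,\delta>0$ such that $(X_1,\dots,X_K)$ lies in the interior of
$R(K,m,r,\delta)$ with probability tending to one as $K\to\infty$.
\end{proposition}

\section{Results for ApEn+FT with a filter search}

We first define the test and state the main theorem. We then treat
Gaussian noise, filtered sources, filters that defeat every test, and
an example.

Three standard results are used.
\begin{itemize}
\item \emph{Gaussian concentration} \cite{ledoux}. If $V$ is Gaussian
with covariance at most $vI$ and $h$ is $l$-Lipschitz, then
$\Prob\{h(V)\ge\E h(V)+t\}\le e^{-t^2/(2vl^2)}$ for $t>0$.
\item \emph{Hypercontractivity} \cite{janson}. A polynomial $P$ of
degree at most $d$ in a Gaussian vector satisfies
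$\|P\|_{L^4}\le3^{d/2}\|P\|_{L^2}$.
\item \emph{The theorem of M.~Riesz} \cite{zygmund}. Restricting a
Fourier series to an interval of indices is bounded on $L^4$,
uniformly in the interval. Hence there is a constant $C_0\ge1$ such
that $|u'|_*\le C_0|u|_*$ whenever $u'$ is a segment of $u$ of at
least half its length.
\end{itemize}

\subsection{The test}

For $x\in\R^N$, let $\mathcal O_L(x)$ be the set of all $y\in\R^N$
that satisfy
\begin{equation}\label{filter}
\sum_{j=0}^La_jy_{t+j}=\sum_{j=0}^Lb_jx_{t+j},\qquad1\le t\le N-L,
\end{equation}
for some real coefficients with $(b_0,\dots,b_L)\ne0$. This set
contains the outputs of all nonzero ARMA filters of order at most $L$,
with any poles, zeros and initial conditions.

Fix an admissible region $R\subset\R^K$ and a positive integer
$\Lambda$. They define a \emph{score}
\[
\varphi(u)=\min\{1,\ \Lambda\dist(u,R^c)/\sqrt K\},\qquad u\in\R^K.
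\]
The score is $\Lambda/\sqrt K$-Lipschitz, and $\E\varphi(G)\le1/4$ for
every centered Gaussian $G$ with Toeplitz covariance. Put
\[
\eta=\frac1{16\Lambda},\qquad n=\lfloor2^{-15}\eta^{12}N\rfloor,\qquad
M=N-n\ge N/2 .
\]
For $u\in\R^M$ let
\[
F(u)=\frac1M\sum_{t=1}^{M-K+1}\varphi(u_t,\dots,u_{t+K-1}),\qquad
\mathcal A=\{u:\ |u|_*\le1,\ F(u)\ge\tfrac12\}.
\]
Thus $\mathcal A$ consists of spread series on which ApEn+FT rejects,
with a margin, in at least half of the blocks. By Cauchy--Schwarz, $F$
is $\Lambda/\sqrt M$-Lipschitz.

From the data form the differences $z_t=y_{t+1}-y_t$, and let
\[
\mathcal V(y)=\Bigl\{\Bigl(\sum_{j=0}^{n-1}w_jz_{t+j}\Bigr)_{1\le t\le M}
:\ w\in\R^n\Bigr\}
\]
be the space of their filtered versions. The score raises an
\emph{alarm} if
\begin{equation}\label{alarm}
\dist(\mathcal V(y),\mathcal A)\le\tfrac12\eta\sqrt M .
\end{equation}

Finally, list once and for all the scores with rational $r$ and
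$\delta$, as $\varphi_1,\varphi_2,\dots$. At length $N$ and level
$\alpha$, use those $\varphi_i$ whose constants satisfy
\begin{equation}\label{use}
N\ge2^{15}K^2\eta^{-12},\qquad
2\exp(-2^{-11}\eta^{10}N)\le\alpha2^{-i}.
\end{equation}
Only finitely many qualify at each $N$, and each qualifies for all
large $N$. The test rejects if one of them raises an alarm. It uses no
knowledge of the source, the noise or the filter.

Write $Z_f$ for a centered stationary Gaussian process, independent of
the source, with autocovariances
$\int f(\omega)e^{ik\omega}\,d\omega/2\pi$.

\begin{theorem}\label{main}
Let $0<\alpha<1$.

(a) For every $N$ and every stationary Gaussian process, the test
rejects with probability at most $\alpha$.

(b) For every non-Gaussian broadband source $X$ and every $\sigma>0$
there is $c>0$ with the following property. Let $x$ consist of $N$
consecutive values of $X+Z_f$, where $0\le f\le\sigma^2$. On an event
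whose probability tends to one as $N\to\infty$, uniformly in $f$, the
test rejects every $y\in\mathcal O_L(x)$ with $L\le cN$.
\end{theorem}

The noiseless case is $f=0$. Part (b) also covers independent Gaussian
noise added \emph{after} a stable filter with frequency response $g$,
provided its spectral density is at most $\sigma^2|g|^2$, because that
noise has the law of a filtered $Z_f$. In particular, white
measurement noise of any fixed strength is allowed for filters whose
gain is bounded below by a fixed constant.

\subsection{Gaussian noise}

Part (a) follows by summing the next bound over the scores in
(\ref{use}).

\begin{proposition}\label{size}
Under the linearity hypothesis, a score with $N\ge2^{15}K^2\eta^{-12}$
raises an alarm with probability at most $2\exp(-2^{-11}\eta^{10}N)$.
\end{proposition}

Set
\[
\theta=2^{-7}\eta^8,\qquad\beta=\eta^2\theta,\qquad\kappa=\beta/16,
\qquad\mathcal E=\{u:\ \dist(u,\mathcal A)\le\eta\sqrt M\}.
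\]
The condition on $N$ and the definition of $n$ give
\begin{equation}\label{constants}
\beta M\ge24K^2,\qquad1\le n\le\kappa\eta^2M/8 .
\end{equation}
The first lemma concerns a single filter and is proved in Appendix B.

\begin{lemma}\label{single}
Let $\Sigma$ be any positive semidefinite $M\times M$ Toeplitz matrix,
and let $U$ be centered Gaussian with covariance
$\Sigma(I+\kappa\Sigma)^{-1}$. Then
$\Prob(U\in\mathcal E)\le e^{-\beta M/2}$.
\end{lemma}

A union bound over a net of filters would require a lower bound on the
least singular value of the data matrix. We avoid this by studying a
random point of $\mathcal V(y)$.

\begin{lemma}\label{transfer}
Let $H$ be an $M\times n$ matrix that depends linearly on a centered
Gaussian vector $z$, and let $\Sigma_w$ be the covariance of $Hw$.
Given $z$, draw $G$ from the column space of $H$ with density
proportional to $e^{-\kappa\|G\|^2/2}$. Suppose that, for every
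$w\in\R^n$, a Borel set $\mathcal E$ has probability at most $p$ under
$\mathcal N(0,\Sigma_w(I+\kappa\Sigma_w)^{-1})$. Then
$\Prob(G\in\mathcal E)\le3^n\sqrt p$.
\end{lemma}

\begin{proof}
Let $d$ be the largest rank of $H$ on the support of $z$. If $d=0$,
then $G=0$ and the claim is immediate. Otherwise some $d\times d$
minor is a nonzero polynomial on that support, and so is nonzero
almost surely. Keeping only its columns, we may assume that $H$ has
$d\le n$ columns and almost surely has full column rank.

Let $J=\det(H^TH)^{1/2}$. The change of variables $G=Hw$ gives
\begin{equation}\label{area}
\Prob(G\in\mathcal E)=\Bigl(\frac\kappa{2\pi}\Bigr)^{d/2}\int_{\R^d}
\E\bigl[e^{-\kappa\|Hw\|^2/2}\bigr]\;
\E_w\bigl[J\,1_{\mathcal E}(Hw)\bigr]\,dw .
\end{equation}
Here $\E_w$ refers to the law of $z$ reweighted by
$e^{-\kappa\|Hw\|^2/2}$ and normalized. That law is again centered
Gaussian, and under it $Hw$ has covariance
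$\Sigma_w(I+\kappa\Sigma_w)^{-1}$.

By the Cauchy--Binet formula, $J^2=\sum_iP_i^2$, where the minors
$P_i$ have degree at most $d$ in $z$. With norms taken under $\E_w$,
hypercontractivity gives
\[
\|J\|_{L^4}^2\le\sum_i\|P_i\|_{L^4}^2\le3^d\|J\|_{L^2}^2 .
\]
H\"older's inequality gives
$\|J\|_{L^2}^3\le\|J\|_{L^1}\|J\|_{L^4}^2$, so
$\|J\|_{L^2}\le3^d\,\E_wJ$. By Cauchy--Schwarz,
$\E_w[J1_{\mathcal E}(Hw)]\le3^d\sqrt p\;\E_wJ$. Insert this in
(\ref{area}). The remaining factor is the right side of (\ref{area})
for $\mathcal E=\R^M$, which equals one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{size}]
The differences $z$ are centered and stationary. For the matrix
$H=(z_{t+j})$, whose column space is $\mathcal V(y)$, every $\Sigma_w$
is therefore Toeplitz. The two lemmas give
$\Prob(G\in\mathcal E)\le3^ne^{-\beta M/4}$.

Suppose that $y$ raises an alarm. Choose $v\in\mathcal V(y)$ within
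$\eta\sqrt M/2$ of $\mathcal A$, so that $\|v\|^2\le2M$. Translate the
Gaussian density by $v$, use the symmetry of a ball, and then apply
Markov's inequality. Conditionally on $y$, this gives
\begin{align*}
\Prob(G\in\mathcal E\mid y)
&\ge\Prob(\|G-v\|\le\tfrac12\eta\sqrt M\mid y)\\
&\ge e^{-\kappa\|v\|^2/2}\,\Prob(\|G\|\le\tfrac12\eta\sqrt M\mid y)
\ge e^{-\kappa M}\Bigl(1-\frac{4n}{\kappa\eta^2M}\Bigr).
\end{align*}
By (\ref{constants}), the last expression is at least
$\frac12e^{-\kappa M}$, and $3^n\le e^{\kappa M}$. The alarm
probability is thus at most
$2e^{2\kappa M-\beta M/4}=2e^{-\beta M/8}$. Finally,
$\beta M/8\ge2^{-11}\eta^{10}N$.
\end{proof}

\subsection{A noisy source subject to an unknown filter}

A filter may have no short inverse at any prescribed delay. It does,
however, have an approximate inverse at \emph{some} delay. Averaging
over delays to show this goes back to Claerbout and Robinson
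\cite{claerbout}. We need a version that holds for an individual input
and all filters at once. Below, $\|\cdot\|_F$ is the Frobenius norm.

\begin{lemma}\label{hankel}
Let $u$ be a spread vector of any length $T$. Let $H$ have entries
$u_{t+j}$, for $1\le t\le T-\ell+1$ and $0\le j<\ell$. Then
$\|H^TH\|_F\le T\sqrt\ell$.
\end{lemma}

\begin{proof}
Pad $u$ with zeros and let $t$ range over all integers. This increases
$H^TH$ in the semidefinite order, and hence in Frobenius norm. The
entries become $c_{i-j}$, where $c_k=\sum_tu_tu_{t+k}$. By Parseval's
identity, $\sum_kc_k^2=\int|\hat u|^4\,d\omega/2\pi\le T^2$.
\end{proof}

\begin{lemma}\label{inverse}
Let $x\in\R^N$ be spread, let $L<n$, and let $y\in\mathcal O_L(x)$.
Then one of the segments $x^{(j)}=(x_{j+1},\dots,x_{j+M})$,
$0\le j\le n$, satisfies
\[
\dist(x^{(j)},\mathcal V(y))^2\le N\sqrt{\frac{L+1}{n+1}} .
\]
\end{lemma}

\begin{proof}
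Let $H$ have columns $x^{(0)},\dots,x^{(n)}$. Identify $\R^{n+1}$ with
the polynomials of degree at most $n$, and put
$b(\zeta)=\sum_jb_j\zeta^j$. Let $W$ be the span of
\[
\zeta^i(\zeta-1)b(\zeta),\qquad0\le i<n-L .
\]
Since $b\ne0$, these polynomials are independent, and $W$ has
codimension $L+1$. Differencing (\ref{filter}) shows that $H$ maps the
$i$th of them to $(\sum_ja_jz_{t+i+j})_{t\le M}$. Hence
$HW\subset\mathcal V(y)$.

Let $\Pi$ be the orthogonal projection onto $W^\perp$. Then
$H(I-\Pi)e_j$ lies in $\mathcal V(y)$ and differs from $x^{(j)}$ by
$H\Pi e_j$. By Lemma \ref{hankel},
\[
\sum_{j=0}^n\|H\Pi e_j\|^2=\tr(\Pi H^TH)
\le\sqrt{L+1}\;N\sqrt{n+1}.
\]
The smallest term is at most the average.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
\emph{Scaling.} On $N$ consecutive values we have
$\E Z_{f,t}^4\le3\sigma^4$ and
$\E|\hat Z_f(\omega)|^4\le3\sigma^4N^2$, so $\E|Z_f|_*\le2\sigma$.
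Since $|\cdot|_*$ is $N^{-1/4}$-Lipschitz, concentration gives
$\Prob(|Z_f|_*>3\sigma)\le e^{-\sqrt N/2}$. Divide $x$ by
$B'=C_0(B+3\sigma)$, which does not change $\mathcal O_L(x)$. With
probability tending to one, uniformly in $f$, the rescaled $x$ and all
its segments of length at least $N/2$ are spread.

\emph{Choice of scores.} Each $X+Z_f$ is ergodic, because $Z_f$ is
mixing and independent of $X$. It is broadband by the preceding
paragraph, and non-Gaussian by Cram\'er's decomposition theorem. As
$\Lambda\to\infty$, a score increases to the indicator of the interior
of its region. Proposition \ref{blocks} therefore supplies a listed
score with
\begin{equation}\label{good}
\E\varphi(x_1,\dots,x_K)>3/4 .
\end{equation}
The spectral densities $0\le f\le\sigma^2$ form a compact set under
convergence of each autocovariance, and (\ref{good}) is an open
condition on $f$. So finitely many scores suffice for all $f$. Assign
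one of them to each $f$.

\emph{Averaging.} Consider the average of the assigned score over all
blocks of $x$. Given $X$, it is an $O(N^{-1/2})$-Lipschitz function of
$Z_f$, so it concentrates about its conditional mean uniformly in $f$.
That mean is the average over blocks of $X$ of
\[
\varphi_f(v)=\E\varphi\bigl((v+(Z_{f,1},\dots,Z_{f,K}))/B'\bigr).
\]
For each score, $f\mapsto\varphi_f$ is continuous in the supremum
norm, so its range is compact and the ergodic theorem holds uniformly
on it. Thus, with probability tending to one uniformly in $f$, the
scores of the blocks of $x$ sum to at least $2N/3$. Each segment
$x^{(j)}$ omits $n$ blocks, so $F(x^{(j)})\ge(2N/3-n)/M\ge1/2$. All
the segments then belong to $\mathcal A$.

\emph{Conclusion.} The events just described do not involve the
filter. On them, Lemma \ref{inverse} gives (\ref{alarm}) for every
$y\in\mathcal O_L(x)$ as soon as $(L+1)/(n+1)\le\eta^4/64$. This holds
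for $L\le cN$ and large $N$ if $c$ is the least value of
$2^{-22}\eta^{16}$ among the finitely many scores. All those scores
satisfy (\ref{use}) for large $N$.
\end{proof}

\subsection{Filters that defeat a test}

The linear order in Theorem \ref{main} cannot be improved. This is so
even if the source law is known, there is no noise, and the filter is
stable and chosen before the source is drawn.

\begin{theorem}\label{converse}
Let $X$ be a source with summable cumulants, and fix $N$. Take any
test on $N$ observations, possibly randomized, that has level $\alpha$
for all stationary Gaussian ARMA processes. For every $\epsilon>0$
there is a nonzero stable causal filter of order at most $N+1$ whose
stationary output, with input $X$, is rejected with probability at
most $\alpha+\epsilon$.
\end{theorem}

\begin{proof}
The spectral density $f_X$ is continuous and not identically zero. Put
$k_0=\lceil N/2\rceil$, and choose distinct
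$\omega_1,\dots,\omega_{k_0}\in(0,\pi)$ at which it is positive. For
$0<\rho<1$ let
\begin{equation}\label{resonator}
W_k(t)=\sqrt{1-\rho^2}\,\sum_{s\ge0}(\rho e^{i\omega_k})^sX_{t-s}.
\end{equation}
Appendix C shows that, as $\rho\to1$, each $W_k(0)$ converges in law
to a circular complex Gaussian of variance $f_X(\omega_k)$, and that
$W_k(t)-e^{i\omega_kt}W_k(0)\to0$ in probability.

Let the $\xi_k$ have independent standard normal real and imaginary
parts, independent of $X$, and put $y_t=\mathrm{Re}\sum_k\xi_kW_k(t)$.
For each fixed $\xi\ne0$ this is the output of a nonzero stable causal
filter of order at most $2k_0\le N+1$. Given $X$ instead, $y$ is
centered Gaussian with covariance
\[
\sum_k\mathrm{Re}\,W_k(t)\overline{W_k(s)}=T_{ts}+o_P(1),\qquad
T_{ts}=\sum_k|W_k(0)|^2\cos\omega_k(t-s).
\]
The quadratic form of $T$ is $\sum_k|W_k(0)|^2|\hat v(\omega_k)|^2$. A
nonzero polynomial of degree less than $N$ cannot vanish at all the
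$2k_0$ points $e^{\pm i\omega_k}$. Hence the least eigenvalue of $T$
is bounded away from zero in probability. It follows that the total
variation distance between the conditional law of $y$ and
$\mathcal N(0,T)$ tends to zero in probability.

By the Yule--Walker equations, a positive definite Toeplitz matrix is
the covariance of a stretch of a stationary autoregression. So the
rejection probability, averaged over $\xi$, is at most
$\alpha+\epsilon$ when $\rho$ is close to one. Some $\xi\ne0$ gives a
value no larger than this average.
\end{proof}

Without the filter search, a single resonance is enough.

\begin{proposition}\label{original}
Fix $N\ge3$, and consider the original ApEn+FT test with any window,
any number of surrogates, any significance threshold, and tolerance
$r>0$ times the sample standard deviation. For every source with
summable cumulants there are stable filters of order two for which the
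rejection probabilities for the filtered source and for filtered
Gaussian white noise are arbitrarily close.
\end{proposition}

\begin{proof}
Take $y_t=\mathrm{Re}\,W_1(t)$. For either input, $y$ converges in law
as $\rho\to1$ to a multiple of
$\xi\cos\omega_1t+\xi'\sin\omega_1t$, with $\xi,\xi'$ independent
standard normal variables. The test is scale invariant.

Generate the surrogates by adding independent uniform angles to the
Fourier phases, and fix these angles. Each surrogate is then linear in
$y$ and has the same sample variance $s^2(y)$. The decision depends
only on the signs of finitely many quadratic forms
$l(y)^2-r^2s^2(y)$ with $l$ linear. On the plane of sinusoids of
frequency $\omega_1$, the form $s^2$ has rank two, while $l^2$ has
rank at most one. None of the forms vanishes identically there, so the
decision is locally constant at almost every point of that plane. The
two rejection probabilities therefore have the same limit.
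\end{proof}

\subsection{Logistic and Kaplan--Yorke maps}

The stationary orbit of $x_{t+1}=1-2x_t^2$ under the arcsine law can
be written as
\[
X_t=-\cos\Bigl(2\pi\sum_{j\ge1}2^{-j}\varepsilon_{t+j}\Bigr),
\]
with independent fair bits $\varepsilon_t$. Suppose that the ordered
times in a joint cumulant contain a gap of length $k$. Truncating each
earlier variable to $k$ bits makes the two groups independent and
changes the cumulant by $O(2^{-k})$. The cumulants are therefore
summable. The process is ergodic and bounded, so it is a non-Gaussian
broadband source, and both theorems apply.

The Kaplan--Yorke series $y_{t+1}=ky_t+x_t$ belongs to
$\mathcal O_1(x)$. By Theorem \ref{main}, a single length $N$ gives
any prescribed power below one for all $k$ at once, including $k=1$.
The Gaussian appearance of this series as $k\to1$ is thus no obstacle
to detection. The same length serves for every moving average of the
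orbit whose width is at most $cN$.

\section{Comments and Conclusion}

For every non-Gaussian source with summable cumulants, the length
needed to detect it behind an arbitrary filter of order $L$ grows
linearly in $L$. Theorem \ref{converse} requires $N\ge L$, and Theorem
\ref{main} shows that a constant multiple of $L$ suffices. One test
achieves this for all such sources while keeping its level for every
Gaussian spectrum. The size bound uses only the Lipschitz property of
the score and the bound $1/4$, so other block statistics can be
protected against filtering in the same way.

These are results about what can be detected, and several practical
questions remain. The constants are very conservative and give no
useful guarantee at the lengths studied in \cite{source}. Proposition
\ref{blocks}(a) does not give an explicit block length. We have not
found the best constant $c$, and we have no polynomial-time algorithm
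for (\ref{alarm}). An incomplete search keeps the level, since a
rejection is certified by exhibiting a filter and a nearby point of
$\mathcal A$, but it may lose power. For ill-conditioned filters the
data must be correspondingly precise, as the condition on noise after
the filter reflects. We report no numerical experiments.

Finally, as with any test of the linearity hypothesis, a rejection
does not establish chaos. Independent non-Gaussian noise with a finite
fourth moment is also a broadband source, and it too is detected.

\appendix

\section{ApEn+FT on long blocks}

We prove Proposition \ref{blocks} after two preliminary steps.

\paragraph{Continuity.}
Suppose that $\mu_K\to\mu$ weakly with bounded second moments, and
that
\begin{equation}\label{ties}
(\mu\otimes\mu)\{\|x-x'\|_\infty=r\}=0 .
\end{equation}
We claim that $\Phi_r(\mu_K)\to\Phi_r(\mu)$. Choose random points
$x_K\to x$ almost surely, with laws $\mu_K$ and $\mu$. Almost surely
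$Q(x,r)$ has positive $\mu$-mass and a $\mu$-null boundary. Hence
$\ln\mu_K(Q(x_K,r))\to\ln\mu(Q(x,r))$.

For uniform integrability, partition $\R^m$ into cubes of side $r$,
indexed by $i\in\mathbb Z^m$, with $\mu_K$-masses $p_i$. The mean
square of the logarithm is at most $\sum_ip_i\ln^2p_i$. Separating the
cells with $p_i\ge e^{-|i|}$ from the others bounds this sum by
$\sum_ip_i|i|^2+\mathrm{const}\cdot\sum_ie^{-|i|/2}$, which is bounded
in $K$. This proves the claim. It also shows that $\Phi_r$ is bounded
on laws with bounded second moments.

Condition (\ref{ties}) fails for at most countably many $r$. It holds
for all $r>0$ if $\mu$ is Gaussian with unit variances, and then
$\Phi_r(\mu)$ is continuous in $r$.

\paragraph{Surrogates.}
Let $\mu$ be a centered law on $\R^m$ whose covariance $\Gamma$ has
unit diagonal, and put $\nu=\mathcal N(0,\Gamma)$. Say that blocks
$u\in\R^K$ \emph{have limit} $\mu$ if $\mu^m_u\to\mu$ weakly and in
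second moments as $K\to\infty$. We claim that, if they also satisfy
the guard, then
\begin{equation}\label{surrogate}
\E^*\Phi_r(\mu^m_{u^*})\to\Phi_r(\nu).
\end{equation}
Normalize so that $\|u\|^2=K$. Apart from zero-frequency and Nyquist
terms of size at most $K^{-1/8}$,
\[
u^*_t=\sum_{0<k<K/2}A_k\cos(2\pi kt/K+\psi_k),\qquad
0\le A_k\le2K^{-1/8}.
\]
Since $\Gamma$ has unit diagonal, the first and last $m-1$ entries of
$u$ carry energy $o(K)$. So the circular autocovariances of $u$ at
lags below $m$ converge to the entries of $\Gamma$, and so do the
autocovariances of the displayed stationary sum. By Lindeberg's
theorem its windows converge in law to $\nu$.

Let $h$ be the empirical characteristic function of these windows at a
fixed argument. Its gradient with respect to $u^*$ has squared norm
$O(1/K)$. The vectors $\partial u^*/\partial\psi_k$ are orthogonal,
with squared norms $A_k^2K/2$. The Poincar\'e inequality on the torus
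gives
\[
\mathrm{Var}^*h\le\sum_k\E^*|\partial h/\partial\psi_k|^2=O(K^{-1/4}).
\]
Thus $\mu^m_{u^*}\to\nu$ weakly in probability. Continuity and
boundedness of $\Phi_r$ give (\ref{surrogate}).

\paragraph{Proof of (a).}
Suppose that $\Prob(G^K\in R)>1/4$ along a sequence $K\to\infty$,
where $G^K$ is centered Gaussian with Toeplitz covariance
$(\gamma_{s-t})$ depending on $K$. By scale invariance take
$\gamma_0=1$. Along a subsequence, the $m\times m$ covariance
converges to some $\Gamma$, and
$v_K=K^{-2}\sup_\omega\E|\hat G^K(\omega)|^2$ converges to some
$v\in[0,1]$.

If $v>0$, the real or imaginary part of some $\hat G^K(\omega_K)$ is
normal with variance of order $K^2$. With probability tending to one,
$|\hat G^K(\omega_K)|>K^{15/16}$ and $\|G^K\|\le K^{9/16}$. The guard
then fails, which is a contradiction.

If $v=0$, Parseval's identity gives
\[
\sum_{|k|<K}(K-|k|)^2\gamma_k^2
=\int(\E|\hat G^K|^2)^2\,\frac{d\omega}{2\pi}\le v_KK^3,
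\]
so $K^{-2}\sum_{s,t}|\gamma_{s-t}|\le\sqrt{2v_K}\to0$. The covariance
between complex exponentials, or quadratic monomials, of the windows at
$s$ and $t$ is at most a constant times
$\sum_{|j|<m}|\gamma_{s-t+j}|$. Hence the empirical characteristic
functions and second moments converge in probability to those of
$\nu=\mathcal N(0,\Gamma)$, and $\|G^K\|^2/K\to1$. Realize the $G^K$
on one probability space and pass to a further subsequence. Almost
surely the blocks then have limit $\nu$. By continuity and
(\ref{surrogate}), $\Delta(G^K)\to0$ along those $K$ for which the
guard holds. Thus almost surely $G^K\notin R$ eventually, again a
contradiction.

\paragraph{Proof of (b).}
We use the maximum entropy property of Gaussian laws, which also
underlies the redundancy tests of Palu\v s \cite{palus}. Normalize $X$
to unit variance. Choose $m$ such that the law $\mu$ of
$(X_1,\dots,X_m)$ is not Gaussian. The broadband condition and the
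ergodic theorem show that the autocovariances are square summable. So
$X$ has a spectral density, and the covariance $\Gamma$ of $\mu$ is
nonsingular. Let $q$ be the density of $\nu=\mathcal N(0,\Gamma)$.

The function $(2r)^{-m}\nu(Q(x,r))$ is a probability density. Gibbs'
inequality and the equality of second moments give
\[
\Phi_r(\nu)-m\ln(2r)\le\int\ln q\,d\nu=\int\ln q\,d\mu .
\]
Therefore
\[
\Phi_r(\mu)-\Phi_r(\nu)\ge\int\ln g_r\,d\mu,\qquad
g_r(x)=\frac{\mu(Q(x,r))}{(2r)^mq(x)} .
\]
By differentiation of measures, $g_r$ converges $\mu$-almost
everywhere as $r\to0$. The limit is the density of $\mu$ relative to
$\nu$ on the absolutely continuous part, and $+\infty$ on the singular
part. For $r\le1$, the partition into cubes of side $r$ gives
\[
\int g_r^{-1}\,d\mu\le(2r)^m\sum_{\text{cells}}\ \sup_{\text{cell}}q
\le\mathrm{const}.
\]
So the negative parts of $\ln g_r$ are uniformly integrable. By
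Fatou's lemma, $\liminf_{r\to0}[\Phi_r(\mu)-\Phi_r(\nu)]$ is at least
the relative entropy of $\mu$ with respect to $\nu$, which lies in
$(0,\infty]$.

Choose $r'$ satisfying (\ref{ties}) with
$\Phi_{r'}(\mu)>\Phi_{r'}(\nu)$. Then choose rational $r>r'$ and
$\delta>0$ with $\Phi_{r'}(\mu)-\Phi_r(\nu)>\delta$. Since
$\Phi_r\ge\Phi_{r'}$, any sequence of blocks that has limit $\mu$ and
satisfies the guard eventually lies in $R$.

Almost surely the blocks $u=(X_1,\dots,X_K)$ have limit $\mu$. If
$|u|_*\le B$, then, with $c_k$ as in Lemma \ref{hankel},
$\sup|\hat u|^4\le2K\sum_kc_k^2\le2B^4K^3$. This is far below the
bound $K^{3/2}\|u\|^4\sim K^{7/2}$ required by the guard. Suppose that
infinitely many such blocks were outside the interior of $R$. Moving
each by at most $1/K$ would give blocks outside $R$ that have limit
$\mu$ and eventually satisfy the guard, which is impossible. Since
$\Prob(|u|_*\le B)\to1$, this proves (b). \qed

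\section{The estimate for a single filter}

To prove Lemma \ref{single}, we first show that a spread vector has
little energy in the few directions where a Toeplitz matrix is large.

\begin{lemma}\label{energy}
Let $T$ be a positive semidefinite $M\times M$ Toeplitz matrix, and
put $C=I-(I+T)^{-1}$. If $\tr C\le\tau M$ with $0<\tau\le1$, then
$u^TCu\le2\tau^{1/4}M$ for every spread $u$.
\end{lemma}

\begin{proof}
Put $\ell=\lceil\sqrt\tau M\rceil$. Let $u^{(0)},\dots,u^{(\ell-1)}$
be the segments of length $M-\ell+1$, and let $H$ have these columns.
All the segments correspond to the same principal submatrix $T'$ of
$T$. Put $C'=I-(I+T')^{-1}$. By eigenvalue interlacing,
$\|C'\|_F^2\le\tr C'\le\tau M$.

In the formula $u^T(I+T)^{-1}u=\max_v[2v^Tu-v^T(I+T)v]$, restrict $v$
to the coordinates of the $j$th segment. This gives
\[
u^TCu\le\bigl(\|u\|^2-\|u^{(j)}\|^2\bigr)+(u^{(j)})^TC'u^{(j)} .
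\]
The first term is at most $\sqrt{(\ell-1)M}\le\tau^{1/4}M$, because
$\sum_tu_t^4\le M$. By Lemma \ref{hankel}, the average of the second
term over $j$ is
\[
\ell^{-1}\tr(C'HH^T)\le\ell^{-1}\sqrt{\tau M}\;M\sqrt\ell
\le\tau^{1/4}M .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{single}]
Put $C=I-(I+\theta\Sigma)^{-1}$.

\emph{Many large eigenvalues.} Suppose that $\tr C>8\theta M$. Every
point of $\mathcal E$ has squared norm at most $2M$. Since
$\kappa\le\theta$, we have $\theta\,\mathrm{Cov}\,U\ge C$. Using
$\ln(1+x)\ge x/2$ on $[0,1]$, we obtain
\[
\Prob(U\in\mathcal E)\le e^{\theta M}\,\E e^{-\theta\|U\|^2/2}
\le e^{\theta M}\det(I+C)^{-1/2}\le e^{-\theta M}\le e^{-\beta M/2}.
\]

\emph{Few large eigenvalues.} Suppose now that $\tr C\le8\theta M$,
and put $V=(I-C)U$. If $U\in\mathcal E$, choose $u\in\mathcal A$ with
$\|U-u\|\le\eta\sqrt M$. Lemma \ref{energy} gives
$\|Cu\|^2\le u^TCu\le2(8\theta)^{1/4}M=\eta^2M$. Hence
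$\|V-u\|\le2\eta\sqrt M$, and
\begin{equation}\label{large}
F(V)\ge\tfrac12-2\Lambda\eta=\tfrac38 .
\end{equation}
The covariance of $V$ is
\[
D=\kappa^{-1}\bigl[I-(I+\kappa\Sigma)^{-1}\bigr](I+\theta\Sigma)^{-2},
\qquad0\le D\le\theta^{-1}I .
\]
We show below that $\E F(V)\le5/16$. Granting this, (\ref{large}) is a
deviation of at least $1/16=\Lambda\eta$. By concentration its
probability is at most $e^{-\eta^2\theta M/2}=e^{-\beta M/2}$.

\emph{The mean of $F(V)$.} The matrix $D$ need not be Toeplitz, but it
has small displacement rank in the sense of \cite{kailath}. Let $S$ be
the cyclic shift. The matrix $S^T\Sigma S-\Sigma$ vanishes outside one
row and one column, so it has rank at most two. The rank of $S^TAS-A$
is unchanged when $A$ is inverted or a multiple of $I$ is added, and
it is subadditive over products. Thus $S^TDS-D$ has rank at most six.
Its operator norm is at most $1/\theta$, so its trace norm is at most
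$6/\theta$. The trace norm bounds the absolute sum along any diagonal.
Therefore
\begin{equation}\label{variation}
\sum_s|D_{s+1,s+k+1}-D_{s,s+k}|\le6/\theta\qquad\text{for each }k\ge0 .
\end{equation}

Let $D_t$ be the covariance of the block $(V_t,\dots,V_{t+K-1})$, and
let $\tilde D_t$ be the symmetric Toeplitz matrix with the same first
row. Let $e_t$ be twice the sum, over $0\le k<K$, of those terms of
(\ref{variation}) whose two entries both lie in $D_t$. Each absolute
row sum of $D_t-\tilde D_t$ is at most $e_t$, and so is its operator
norm. Each term occurs in at most $K$ blocks, so
$\sum_te_t\le12K^2/\theta$.

Add to the $t$th block an independent centered Gaussian vector with
covariance $\tilde D_t+e_tI-D_t$, which lies between $0$ and $2e_tI$.
The sum has Toeplitz covariance, so its mean score is at most $1/4$.
By the Lipschitz property, the mean score of the block itself is at
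most $1/4+\Lambda\sqrt{2e_t}$. Cauchy--Schwarz and (\ref{constants})
now give
\[
\E F(V)\le\frac14+\Lambda\sqrt{\frac{24K^2}{\theta M}}
\le\frac14+\Lambda\eta=\frac5{16}.\qedhere
\]
\end{proof}

\section{Sources with summable cumulants}

The two facts needed in the text follow from standard cumulant
calculations \cite{brillinger}. Let $\gamma_k$ be the autocovariances
of $X$.

\paragraph{Such a source is broadband.}
Put $d_N(\omega)=N^{-1/2}\sum_{t=1}^NX_te^{-i\omega t}$. Joint
cumulants of order $p\ge2$ of these variables are $O(N^{1-p/2})$,
uniformly in the frequencies. Also
$\E\,d_N(\omega)d_N(\omega')\to0$ unless
$\omega+\omega'\equiv0\pmod{2\pi}$. Expanding moments in cumulants, we
find that $\E|d_N|^8$ is uniformly bounded, and that the covariance of
$|d_N(\omega)|^4$ and $|d_N(\omega')|^4$ tends to zero for almost all
pairs. By dominated convergence, $\int|d_N|^4\,d\omega/2\pi$ has
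bounded mean and vanishing variance. The average
$N^{-1}\sum_tX_t^4$ converges by the ergodic theorem.

\paragraph{The limit of (\ref{resonator}).}
Drop the index $k$, and write $\lambda=\rho e^{i\omega}$ with
$0<\omega<\pi$. As $\rho\to1$,
\begin{align*}
\E|W(0)|^2&=\sum_j\gamma_j\rho^{|j|}e^{ij\omega}\to f_X(\omega),\\
\E W(0)^2&=\frac{1-\rho^2}{1-\lambda^2}\sum_j\gamma_j\lambda^{|j|}\to0 .
\end{align*}
The cumulants of order $p\ge3$ are $O((1-\rho)^{p/2-1})$. Hence $W(0)$
converges in law to the stated circular Gaussian. Finally,
\[
W(t)-e^{i\omega}W(t-1)=(\rho-1)e^{i\omega}W(t-1)+\sqrt{1-\rho^2}\,X_t
\]
tends to zero in mean square. Iterating gives
$W(t)-e^{i\omega t}W(0)\to0$ for each fixed $t$.

\end{document}
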